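\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\IH{{\mathbb H}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\cP{{\mathcal P}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\s{{\sigma}}
\newcommand\ta{{\tau}}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\HH}{\mathrm{H}}
\DeclareMathOperator{\QH}{\mathrm{QH}}

\begin{document}

\title[A short proof of the quantum Giambelli formulas]
{A short proof of the quantum Giambelli formulas for isotropic
Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
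Let $X$ be the Grassmannian of isotropic subspaces of a given
dimension in a symplectic or odd orthogonal vector space. The quantum
Giambelli formulas of Buch, Kresch, and Tamvakis write each Schubert
class of $X$ in terms of quantum products of special classes. We
derive these formulas from the classical Giambelli formula and the
quantum Pieri rule by a short induction, which rests on one partial
fraction expansion.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $n>k\geq 0$, and let $X$ be one of the Grassmannians
$\IG(n-k,2n)$ and $\OG(n-k,2n+1)$, whose points are the isotropic
subspaces of dimension $n-k$ in symplectic $\C^{2n}$ and in orthogonal
$\C^{2n+1}$, respectively. Buch, Kresch, and Tamvakis established
classical and quantum Pieri rules for $X$ in \cite{BKT1}, and a
Giambelli formula for $\HH^*(X,\Z)$ in \cite{BKT2}. From these they
deduced in \cite{BKT3} a Giambelli formula for the small quantum
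cohomology ring $\QH(X)$. In the orthogonal case the classical formula
needs no correction. In the symplectic case one takes the classical
formula on $\IG(n+1-k,2n+2)$ and substitutes $q/2$ for its last
special class $\s_{n+k+1}$. The purpose of this note is to give a
simpler proof of both theorems from the same starting point.

The analogous formula in type A is due to Bertram \cite{Be}, and Buch
\cite{Bu} observed that it follows at once from the quantum Pieri
rule, since no monomial in the Giambelli determinant acquires a
quantum correction. The case $k=0$ was settled by Kresch and Tamvakis
\cite{KT1,KT2}; see \cite{BKT0} for another proof and \cite{IMN} for
an equivariant version. For general $k$, the only earlier proof known
to us is that of \cite{BKT3}. It constructs a ring homomorphism from
the stable cohomology ring to $\QH(X)$, and identifies the images of
the Schubert classes by means of a recursion $\s_\la=\sum
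a_{p,\mu}\,\s_p\,\s_\mu$ in which $p<2n+2k$. Most of the work goes
into this bound on $p$. It requires a monotonicity property of
$k$-strict partitions, Schur's Pfaffian identity, a stability property
of the Pieri coefficients, and a comparison of two recursions after
the first row of $\la$ has been lengthened.

We need none of these steps. The quantum Pieri rule says that a
certain {\em linear} map from stable to quantum cohomology respects
the products $\s_p\,\s_\mu$ for all $p$, as long as $\mu$ fits in a
suitable rectangle. It is therefore enough to see that when a
Giambelli polynomial is expanded one row at a time, the cofactors are
combinations of such classes $\s_\mu$. This is Proposition \ref{box},
which we read off from a partial fraction expansion. The argument uses
neither the values of the Pieri coefficients nor the relations in
$\QH(X)$.

The plan is modeled on Buch's proof in type A. Two devices come from
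\cite{BKT3}: the induction which removes the first row, and the
identity (\ref{Qsum}) below, which appears there in the proof of
Proposition 2 (see also \cite{IM}). No result of \cite{BKT3} is
assumed. The map $D$ of \S\ref{subst} is the familiar operation of
adding a variable to a Schur $Q$-function or theta polynomial (compare
\cite{J,T}), and the partial fraction expansion is the one used for
Hall--Littlewood functions in \cite[III.2]{M}.

\section{Preliminary Results}
\label{prelims}

\subsection{}
\label{known}
Fix $k\geq 0$. A partition $\la$ is called {\em $k$-strict} when it
has no repeated part larger than $k$, and $\ell(\la)$ is the number of
its nonzero parts. For $n\geq k$, let $\cP(k,n)$ be the set of
$k$-strict $\la$ with $\ell(\la)\leq n-k$ and $\la_1\leq n+k$. This
set indexes the Schubert classes $\s_\la$ of $\IG(n-k,2n)$, as in
\cite[\S 1.1]{BKT1}. If $\al$ is a partition or an integer vector,
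then $\al^*$ is the result of deleting its first entry. Observe that
$\la\in\cP(k,n+1)$ implies $\la^*\in\cP(k,n)$.

The stable cohomology ring $\IH$ is the graded inverse limit over $n$
of the rings $\HH^*(\IG(n-k,2n),\Z)$. The classes $\s_\la$ for all
$k$-strict $\la$ are a $\Z$-basis of $\IH$. The projection
\[
\rho_n:\IH\to\HH^*(\IG(n-k,2n),\Z)
\]
is a ring homomorphism which preserves the $\s_\la$ with
$\la\in\cP(k,n)$ and kills the others. Put $\s_0=1$, $\s_p=0$ for
$p<0$, and $\s(t)=\sum_p\s_p\,t^p$. Letting $n$ grow in \cite[Theorem
1.2]{BKT1} shows that $\IH$ is generated by the special classes
$\s_1,\s_2,\ldots$, with defining relations
\begin{equation}
\label{rels}
[t^{2r}]\ \s(t)\,\s(-t)=0 \qquad (r>k).
\end{equation}
Here and below, square brackets extract a coefficient.

The classical Pieri rule \cite[Theorem 1.1]{BKT1} has the form
\begin{equation}
\label{pieri}
\s_p\,\s_\mu=\sum_{\mu\to\nu,\ |\nu|=|\mu|+p}2^{N(\mu,\nu)}\,\s_\nu
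\end{equation}
in $\IH$. The reader may regard (\ref{pieri}) as the definition of the
relation $\mu\to\nu$ and the integers $N(\mu,\nu)$. All we need from
their combinatorial description is that $\nu$ arises by adding a
horizontal strip to a subdiagram of $\mu$, so that
\begin{equation}
\label{length}
\mu\to\nu \quad\Longrightarrow\quad \ell(\nu)\leq\ell(\mu)+1.
\end{equation}

\subsection{}
Let $u_1,u_2,\ldots$ be independent variables, with $u_0=1$ and
$u_p=0$ for $p<0$. For $\al\in\Z^\ell$ put $u_\al=u_{\al_1}\cdots
u_{\al_\ell}$. When $i<j$, the raising operator $R_{ij}$ adds $1$ to
$\al_i$ and subtracts $1$ from $\al_j$, and a monomial $R$ in these
operators acts through the index: $R\,u_\al=u_{R\al}$. Define
\[
Q_\al=\prod_{1\leq i<j\leq\ell}\frac{1-R_{ij}}{1+R_{ij}}\ u_\al
\ \in\ \Z[u_1,u_2,\ldots],
\]
with $Q_\al=1$ if $\ell=0$. To a $k$-strict partition $\la$ of length
$\ell$ we attach the set $\cA(\la)$ of pairs $(i,j)$ with $1\leq
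i<j\leq\ell$ and $\la_i+\la_j\leq 2k+j-i$, and the Giambelli
polynomial
\[
\Theta_\la=\prod_{1\leq i<j\leq\ell}(1-R_{ij})
\prod_{\substack{1\leq i<j\leq\ell\\ (i,j)\notin\cA(\la)}}
(1+R_{ij})^{-1}\ u_\la .
\]
This is the polynomial $R^\la u_\la$ of \cite{BKT2}; factors with
$j>\ell$ would contribute nothing. Given a sequence
$b=(b_1,b_2,\ldots)$ in a commutative ring, we write $Q_\al(b)$ and
$\Theta_\la(b)$ for the values at $u_p=b_p$. With
$\s=(\s_1,\s_2,\ldots)$, the classical Giambelli formula
\cite[Theorem 1]{BKT2} is the identity
\begin{equation}
\label{giambelli}
\s_\la=\Theta_\la(\s) \quad\text{in } \IH.
\end{equation}

Let $\cM(\la)$ be the multiset of vectors $\prod_{(i,j)\in
S}R_{ij}\,\la$, one for each subset $S$ of $\cA(\la)$. Multiplying and
dividing by $1+R_{ij}$ for every $(i,j)\in\cA(\la)$ gives
\begin{equation}
\label{Qsum}
\Theta_\la=\sum_{\al\in\cM(\la)}Q_\al .
\end{equation}

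\begin{lemma}
\label{entries}
Let $\la$ be a $k$-strict partition of length $\ell\leq n+1-k$. Every
$\al\in\cM(\la)$ satisfies $\al_i\leq\max(\la_i,n+k)$ for all $i$. If
$\la_1>n+k$, then $\cM(\la)$ consists of the vectors $(\la_1,\be)$
with $\be\in\cM(\la^*)$.
\end{lemma}
\begin{proof}
Fix $i$. If $\cA(\la)$ contains no pair $(i,j)$, then
$\al_i\leq\la_i$. Otherwise choose such a pair with $j$ minimal. Since
$\la_j\geq 1$, we have $\la_i\leq 2k+j-i-1$, and hence
\[
\al_i\leq\la_i+(\ell-j+1)\leq 2k+\ell-i\leq n+k.
\]
These inequalities also show that $\cA(\la)$ contains no pair $(1,j)$
when $\la_1>n+k$, which gives the second assertion.
\end{proof}

\subsection{}
\label{subst}
The substitution
\[
\s(t)\ \longmapsto\ \frac{1+zt}{1-zt}\ \s(t)
\]
leaves $\s(t)\,\s(-t)$ unchanged. By (\ref{rels}), it defines a ring
homomorphism $D:\IH\to\IH[z]$. Let $D_r(f)$ be the coefficient of
$z^r$ in $D(f)$.

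\begin{lemma}
\label{strip}
For $\al\in\Z^\ell$ and $r\geq 1$ we have
\[
D_r\,Q_\al(\s)=2\sum_{i=1}^{\ell}(-1)^{i-1}\,\s_{\al_i-r}\,
Q_{(\al_1,\ldots,\widehat{\al_i},\ldots,\al_\ell)}(\s).
\]
In particular, if all entries of the vector $\be$ are less than $r$,
then
\begin{equation}
\label{detect}
D_r\,Q_\be(\s)=0 \qquad\text{and}\qquad
D_r\,Q_{(r,\be)}(\s)=2\,Q_\be(\s).
\end{equation}
\end{lemma}
\begin{proof}
Let $K=\prod_{1\leq i<j\leq\ell}(t_i-t_j)/(t_i+t_j)$, and let $K_i$ be
the product of those factors of $K$ which do not involve $t_i$. We
expand everything as a power series in
$t_1,\,t_2/t_1,\ldots,t_\ell/t_{\ell-1}$. Multiplication by $t_j/t_i$
has the effect of $R_{ij}$ on the coefficient of $t^\al$, so
$Q_\al(\s)=[t^\al]\,K\prod_j\s(t_j)$. Applying $D$ multiplies the
series $K\prod_j\s(t_j)$ by
\[
\prod_{i=1}^{\ell}\frac{1+zt_i}{1-zt_i}
=(-1)^\ell+\sum_{i=1}^{\ell}\frac{2}{1-zt_i}\,
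\prod_{j\neq i}\frac{t_i+t_j}{t_i-t_j}\,,
\]
where the right side is the partial fraction expansion in $z$. The
product over $j\neq i$ equals $(-1)^{i-1}K_i/K$. Taking the
coefficient of $z^r$, we obtain
\[
D_r\,Q_\al(\s)=2\sum_{i=1}^{\ell}(-1)^{i-1}\,[t^\al]
\Bigl(t_i^r\,\s(t_i)\cdot K_i\prod_{j\neq i}\s(t_j)\Bigr).
\]
This is the stated formula, because $K_i\prod_{j\neq i}\s(t_j)$ is
free of $t_i$.
\end{proof}

\begin{prop}
\label{box}
Let $\al\in\Z^\ell$, where $\ell\leq n-k$ and $\al_i\leq n+k$ for all
$i$. Then the element $Q_\al(\s)$ of $\IH$ is a $\Z$-linear
combination of the $\s_\mu$ with $\mu\in\cP(k,n)$.
\end{prop}
\begin{proof}
Write $Q_\al(\s)=\sum a_\mu\s_\mu$ in the Schubert basis, omitting
zero terms. Each monomial of $Q_\al$ has at most $\ell$ factors, so
(\ref{length}) gives $\ell(\mu)\leq n-k$ for every $\mu$ in the sum.
Suppose that the largest first part $r$ among these $\mu$ exceeds
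$n+k$.

If $\mu_1<r$, then by Lemma \ref{entries} the vectors in $\cM(\mu)$
have all their entries less than $r$. If $\mu_1=r$, then $\mu_2<r$
because $\mu$ is $k$-strict. In this case the same lemma shows that
$\cM(\mu)$ consists of the vectors $(r,\be)$ for $\be\in\cM(\mu^*)$,
and that the entries of each $\be$ are less than $r$. By
(\ref{giambelli}), (\ref{Qsum}), and (\ref{detect}), we have
$D_r\,\s_\mu=0$ in the first case and $D_r\,\s_\mu=2\,\s_{\mu^*}$ in
the second. As the entries of $\al$ are also less than $r$,
\[
0=D_r\,Q_\al(\s)=2\sum_{\mu_1=r}a_\mu\,\s_{\mu^*}.
\]
This contradicts the linear independence of the Schubert classes.
\end{proof}

\begin{prop}
\label{transfer}
Let $n\geq k$, and let $\psi$ be a $\Z$-linear map from $\IH$ to a
commutative ring, with $\psi(1)=1$. Put $b_p=\psi(\s_p)$, and assume
that
\begin{equation}
\label{hyp}
\psi(\s_p\,\s_\mu)=b_p\,\psi(\s_\mu)
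\quad\text{for all $p\geq 1$ and $\mu\in\cP(k,n)$.}
\end{equation}
Then $\psi(\s_\la)=\Theta_\la(b)$ for all $\la\in\cP(k,n+1)$.
\end{prop}
\begin{proof}
By (\ref{giambelli}), (\ref{Qsum}), and Lemma \ref{entries}, it
suffices to prove that $\psi(Q_\al(\s))=Q_\al(b)$ whenever
$\al\in\Z^\ell$ with $\ell\leq n+1-k$ and $\al_i\leq n+k$ for $i\geq
2$. We use induction on $\ell$, starting from $\psi(1)=1$. For
$\ell\geq 1$, expanding the factors of $Q_\al$ which contain
$R_{12},\ldots,R_{1\ell}$ gives the finite sum
\[
Q_\al=\sum_{\ga}(-1)^{|\ga|}\,2^{\#\ga}\,
u_{\al_1+|\ga|}\,Q_{\al^*-\ga}.
\]
Here $\ga$ runs over $\Z_{\geq 0}^{\ell-1}$, $|\ga|$ is the sum of its
entries, and $\#\ga$ is the number of nonzero ones. Both Proposition
\ref{box} and the induction hypothesis apply to each vector
$\be=\al^*-\ga$. Since (\ref{hyp}) holds trivially for $p\leq 0$, we
get
\[
\psi\bigl(\s_p\,Q_\be(\s)\bigr)=b_p\,\psi\bigl(Q_\be(\s)\bigr)
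=b_p\,Q_\be(b)
\]
for every integer $p$. Summing over $\ga$ completes the induction.
\end{proof}

\section{Quantum Giambelli for $\IG(n-k,2n)$}

Let $n>k$ and $\IG=\IG(n-k,2n)$. The classes $\s_\la$ for
$\la\in\cP(k,n)$ are a basis of $\QH(\IG)$ over $\Z[q]$, where $\deg
q=n+k+1$. We denote the quantum product by $\star$, and view
$\QH(\IG)$ as a subring of $\QH(\IG)\otimes\Q$. For $\mu\in\cP(k,n)$
and $1\leq p\leq n+k$, the quantum Pieri rule \cite[\S 1]{BKT1} reads
\begin{equation}
\label{qpieri}
\s_p\star\s_\mu=\sum_{\nu\in\cP(k,n)}2^{N(\mu,\nu)}\,\s_\nu
\ +\ \frac{q}{2}\sum_{\substack{\nu\in\cP(k,n+1)\\ \nu_1=n+k+1}}
2^{N(\mu,\nu)}\,\s_{\nu^*},
\end{equation}
where both sums are restricted to $\nu$ with $\mu\to\nu$ and
$|\nu|=|\mu|+p$. Accordingly, we define a linear map
$\psi:\IH\to\QH(\IG)\otimes\Q$ by
\[
\psi(\s_\nu)=
\begin{cases}
\s_\nu & \text{if $\nu\in\cP(k,n)$},\\
(q/2)\,\s_{\nu^*} & \text{if $\nu\in\cP(k,n+1)$ and $\nu_1=n+k+1$},\\
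0 & \text{otherwise}.
\end{cases}
\]
This map factors through $\rho_{n+1}$.

\begin{thm}[Quantum Giambelli for $\IG$, \cite{BKT3}]
\label{thmIG}
For all $\la\in\cP(k,n)$, the identity
\[
\s_\la=\Theta_\la(\s_1,\ldots,\s_{n+k},\,q/2,\,0,0,\ldots)
\]
holds in $\QH(\IG(n-k,2n))$. That is, the substitution
$\s_{n+k+1}\mapsto q/2$ turns the classical Giambelli formula for
$\s_\la$ on $\IG(n+1-k,2n+2)$ into a quantum Giambelli formula on
$\IG(n-k,2n)$.
\end{thm}
\begin{proof}
The values $b_p=\psi(\s_p)$ form the sequence
$(\s_1,\ldots,\s_{n+k},q/2,0,\ldots)$. By Proposition \ref{transfer},
we need only check (\ref{hyp}) for $\mu\in\cP(k,n)$.

For $p\leq n+k$, it follows by comparing (\ref{pieri}) with
(\ref{qpieri}). For $p>n+k+1$ both sides vanish, because
$\rho_{n+1}(\s_p)=0$. Finally, let $p=n+k+1$, so that
$(p,\mu)\in\cP(k,n+1)$. The terms of $\Theta_{(p,\mu)}$ which involve
no operator $R_{1j}$ add up to $u_p\,\Theta_\mu$, and each of the
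others is divisible by some $u_r$ with $r>p$. Hence (\ref{giambelli})
gives $\rho_{n+1}(\s_p\,\s_\mu)=\rho_{n+1}(\s_{(p,\mu)})$, and
therefore $\psi(\s_p\,\s_\mu)=(q/2)\,\s_\mu$.
\end{proof}

\begin{remark}
The same proof evaluates the right hand side in Theorem \ref{thmIG}
for the remaining partitions $\la\in\cP(k,n+1)$: it is
$(q/2)\,\s_{\la^*}$ if $\la_1=n+k+1$, and zero otherwise. Note that
$\psi$ is not a ring homomorphism, since (\ref{rels}) implies that
$\psi(\s_{n+k+1}^2)=0$.
\end{remark}

\section{Quantum Giambelli for $\OG(n-k,2n+1)$}

\subsection{}
Let $n>k$ and $\OG=\OG(n-k,2n+1)$, with Schubert classes $\ta_\la$ for
$\la\in\cP(k,n)$. The Chern classes $c=(c_1,c_2,\ldots)$ of the
universal quotient bundle on $\OG$ are given by $c_p=\ta_p$ for $p\leq
k$, by $c_p=2\ta_p$ for $k<p\leq n+k$, and by $c_p=0$ for $p>n+k$. Put
$\ell_k(\la)=\#\{i:\la_i>k\}$. The standard comparison of types B and
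C (see \cite[\S 3.1]{BS} or \cite[\S 2.1]{BKT2}) states that
$\s_\la\mapsto 2^{\ell_k(\la)}\ta_\la$ is a ring isomorphism
$\HH^*(\IG,\Q)\to\HH^*(\OG,\Q)$. Composing it with $\rho_n$, we obtain
a ring homomorphism $\tilde\psi:\IH\to\HH^*(\OG,\Q)$ with
\[
\tilde\psi(\s_p)=c_p \ \ \text{for $p\geq 1$}, \qquad
\tilde\psi(\s_\la)=2^{\ell_k(\la)}\,\ta_\la
\ \ \text{for $\la\in\cP(k,n)$}.
\]

\subsection{}
For $\mu\in\cP(k,n)$ and $1\leq p\leq n+k$, the quantum Pieri rule
\cite[Theorem 2.4]{BKT1} expresses $\ta_p\star\ta_\mu$ as the cup
product $\ta_p\,\ta_\mu$ plus two sums of quantum terms. The first sum
is indexed by certain partitions $\nu$ with $\mu\to\nu$ and
$\ell(\nu)=n+1-k$. The second is present only when $\mu_1=n+k$. (For
$k=0$ the rule is that of \cite{KT2}, in which all quantum terms
require $\mu_1=n$.) In view of (\ref{length}), both sums are empty
when $\mu\in\cP(k,n-1)$. Thus
\begin{equation}
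\label{noq}
c_p\star\ta_\mu=c_p\,\ta_\mu
\quad\text{for all $p\geq 1$ and $\mu\in\cP(k,n-1)$.}
\end{equation}

\begin{thm}[Quantum Giambelli for $\OG$, \cite{BKT3}]
For all $\la\in\cP(k,n)$, the classical formula
\[
\ta_\la=2^{-\ell_k(\la)}\,\Theta_\la(c)
\]
remains true when its products are taken in $\QH(\OG(n-k,2n+1))$.
\end{thm}
\begin{proof}
Regard $\tilde\psi$ as a linear map to
$\QH(\OG)\otimes\Q=\HH^*(\OG,\Q)\otimes\Q[q]$. By (\ref{noq}), we
have $\tilde\psi(\s_p\,\s_\mu)=c_p\star\tilde\psi(\s_\mu)$ for all
$p\geq 1$ and $\mu\in\cP(k,n-1)$. Proposition \ref{transfer}, with
$n-1$ in place of $n$, now gives
$2^{\ell_k(\la)}\,\ta_\la=\tilde\psi(\s_\la)=\Theta_\la(c)$ in the
quantum ring.
\end{proof}

\end{document}
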